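\documentclass[12pt]{amsart}
\usepackage{mathpazo,fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\sign}{sign}

\title{Formal metrics of non-negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a geometrically formal $n$-manifold admits a metric of non-negative scalar curvature, and if $n\leq 4$ or
$b_1\geq n-3$, then it admits such a metric which is itself formal. We classify these manifolds when $b_1\geq n-3$.
Both bounds are sharp. For $n\geq 10$ the conclusion fails for every smaller value of the first Betti number,
with the possible exception of $n-5$.
\end{abstract}

\maketitle

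\section{Introduction}

A Riemannian metric on a closed oriented manifold is formal if its harmonic forms are closed under the wedge product,
and a manifold carrying such a metric is geometrically formal~\cite{K1}. B\"ar~\cite{Ba} classified formal metrics of
non-negative sectional curvature in dimension four. Kotschick~\cite{K2} studied manifolds that carry a formal metric and a
second, unrelated, metric of non-negative scalar curvature.

In dimension three he found that one metric can always serve both purposes. In dimension four, and for $n$-manifolds with
$b_1\geq n-2$, he obtained lists of candidates, and he suggested that there should be an extension to $b_1=n-3$.
In this paper we prove that extension, with a converse, and determine almost completely for which $n$ and $b_1$ the two
metrics can be taken to be the same. Manifolds are connected, and psc stands for positive scalar curvature.

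\begin{thm}\label{t:large}
For a closed oriented manifold $M$ of dimension $n\geq 3$ with $b_1(M)\geq n-3$ the following are equivalent:
\begin{enumerate}
\item $M$ is geometrically formal and admits a metric with $\scal\geq 0$,
\item $M$ admits a formal metric with $\scal\geq 0$,
\item $M$ is diffeomorphic to one of the following:
\begin{enumerate}
\item a flat manifold,
\item $S^2\times T^{n-2}$, or the product of $T^{n-4}$ with the non-trivial orientable $S^2$-bundle over $T^2$,
\item $(N\times\R^{n-3})/\Z^{n-3}$, where $N$ is a closed oriented psc three-manifold on which $\Z^{n-3}$ acts preserving
a volume form and fixing no non-zero vector in $H^1(N;\R)$.
\end{enumerate}
\end{enumerate}
The manifolds in (b) and (c) admit formal psc metrics.
\end{thm}

For $b_1=n-2$ it was shown in~\cite{K2} that $M$ is flat or an $S^2$-bundle over $T^{n-2}$. For $n\geq 6$ there are infinitely
many such bundles, and the theorem says that exactly two total spaces occur. In dimension four no assumption on $b_1$ is needed:

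\begin{thm}\label{t:four}
For a closed oriented four-manifold, conditions (1) and (2) of Theorem~\ref{t:large} are equivalent. They hold precisely for:
\begin{enumerate}
\item[(i)] the rational homology spheres admitting a metric with $\scal\geq 0$,
\item[(ii)] $\C P^2$, $S^2\times S^2$ and the two orientable $S^2$-bundles over $T^2$,
\item[(iii)] the mapping tori with $b_1=1$ of orientation-preserving diffeomorphisms of closed oriented psc three-manifolds, and
\item[(iv)] the flat manifolds.
\end{enumerate}
\end{thm}

That condition (1) leads to this list is the main theorem of~\cite{K2}, which left open whether all the manifolds in (iii) have
metrics with $\scal\geq 0$. Deng~\cite[Proposition~3.17]{De} has since constructed psc metrics on them from the theorem of
Bamler and Kleiner~\cite{BK}. We use the same theorem, and arrange in addition that the metric is formal. We do not
determine which rational homology spheres occur in (i).

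Most of our work goes into showing that the equivalence of (1) and (2) stops here.

\begin{thm}\label{t:counter}
Let $0\leq b\leq n-4$ and $b\neq n-5$. If $b=0$, assume that $n\geq 10$. Then there is a geometrically formal closed
oriented $n$-manifold $M$ with $b_1(M)=b$ which admits a metric with $\scal\geq 0$, but on which every formal metric has
negative scalar curvature somewhere.

If $b=n-4$ or $b\leq n-11$, then $M$ can be chosen to admit a psc metric.
\end{thm}

So there are counterexamples in every dimension $n\geq 5$, and the bound $n-3$ in Theorem~\ref{t:large} is optimal in
each of these dimensions. The only cases we leave undecided are $b_1=n-5$, and $b_1=0$ with $6\leq n\leq 9$.

Theorems~\ref{t:large} and~\ref{t:four} are proved in Sections~\ref{s:large} and~\ref{s:four}. The psc examples are in
Section~\ref{s:psc}. They build on Rosenberg's observation~\cite{Ro} that the Seiberg--Witten obstruction to psc can disappear after
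taking the product with a circle. The remaining examples are Ricci-flat, and are constructed in Section~\ref{s:Ric}.

\section{Preliminaries}

\subsection{Geometric formality}

We use the following facts from~\cite{K1}. For a formal metric, pointwise inner products of harmonic forms are constant. Hence
evaluation of harmonic representatives at any point $x$ embeds the algebra $H^*(M;\R)$ in $\Lambda^*T_x^*M$. One never has
$b_1=n-1$, and $b_1=n$ holds only for the torus. Flat metrics and products of formal metrics are formal. So are quotients of formal
metrics by finite groups acting freely by orientation-preserving isometries.

Let a lattice $L\subset\R^k$ act on a closed manifold $N$ preserving a volume form $\nu$. We call $(N\times\R^k)/L$ a
\emph{suspension}. A metric on it is \emph{adapted} if it lifts to $g=g_t+\sum dt_i^2$, where the $g_t$ are metrics on $N$ with
volume form $\nu$. For such a metric
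\begin{equation}\label{eq:scal}
\scal(g)=\scal(g_t)-\frac14\sum_{i=1}^k|\partial_{t_i}g_t|^2 \ .
\end{equation}
Indeed, $\scal(dt^2+\gamma_t)=\scal(\gamma_t)-|h|^2-H^2-2\partial_tH$ with $h=\frac12\partial_t\gamma_t$ and
$H=\operatorname{tr}h$. We apply this $k$ times, and $H=0$ each time because the volume form is constant.

The Albanese map of a formal metric is a Riemannian submersion with minimal fibers~\cite{K1,NV}. We need slightly more.

\begin{lem}\label{l:susp}
A formal metric on a manifold $M$ with $b_1(M)=k<n$ is an adapted metric on a suspension $(N\times\R^k)/L$ with $H^1(N;\R)^L=0$.
\end{lem}
\begin{proof}
Let $\theta_1,\dots,\theta_k$ be pointwise orthonormal harmonic one-forms, with dual vector fields $X_i$ and period lattice $L$.
Integration defines a submersion $M\to\R^k/L$. It is onto on $\pi_1$, so its fiber $N$ is connected. The form
$\nu=*(\theta_1\wedge\dots\wedge\theta_k)$ is closed by formality, and $i_{X_i}\nu=0$. Thus the $X_i$ preserve $\nu$, and
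$i_{[X_i,X_j]}\nu=0$. But $[X_i,X_j]$ is tangent to the fibers, on which $\nu$ is the Riemannian volume form. So the $X_i$ commute, and
their flows give the required description. In the exact sequence
$$
0\to H^1(T^k;\R)\to H^1(M;\R)\to H^1(N;\R)^L\to H^2(T^k;\R)\to H^2(M;\R)
$$
the first map is onto. The last one is injective because the $\theta_i\wedge\theta_j$ are harmonic. Hence $H^1(N;\R)^L=0$.
\end{proof}

\subsection{Positive scalar curvature}

A closed Riemannian $n$-manifold is enlargeable if for each $\epsilon>0$ it has a spin covering with an $\epsilon$-Lipschitz map to $S^n$
that is constant outside a compact set and has non-zero degree. Enlargeable manifolds have no psc metrics~\cite{GL1,GL2}.
Oriented surfaces of positive genus are enlargeable, and so is every closed oriented three-manifold without a psc
metric~\cite[Theorem~3]{KN}. The psc three-manifolds are the connected sums of spherical space forms and copies of $S^1\times S^2$.

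We need two existence results. The second is due to Stolz and Jung; see~\cite{Fu} for a proof.

\begin{thm}[\cite{BK}]\label{t:BK}
The space of psc metrics on a closed orientable three-manifold is empty or contractible.
\end{thm}

\begin{thm}\label{t:SJ}
A closed oriented manifold $M$ of dimension $n\geq 5$ admits a psc metric if its universal covering is not spin and its fundamental
class maps to zero in $H_n(B\pi_1(M);\Z)$.
\end{thm}

\subsection{Non-negative scalar curvature}\label{ss:nn}

On a closed manifold without psc metrics, every metric with $\scal\geq 0$ is Ricci-flat; see~\cite[Chapter~4]{Be}. In dimension four
we have the following obstruction, where $e$ is the Euler characteristic.

\begin{thm}[\cite{Ta,Wi}]\label{t:SW}
A closed symplectic four-manifold with $b_2^+>1$ and $2e+3\sign>0$ has no metric with $\scal\geq 0$.
\end{thm}

Indeed, by Taubes the Seiberg--Witten equations for the canonical $\mathrm{Spin}^c$ structure have a solution for every metric.
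If $\scal\geq 0$, the solution is reducible, which gives $2e+3\sign=c_1^2\leq 0$.

\section{Large first Betti numbers}\label{s:large}

We begin with the construction of formal psc metrics.

\begin{prop}\label{p:exist}
A suspension $M=(N\times\R^k)/L$ with $N$ a psc three-manifold and $H^1(N;\R)^L=0$ admits a formal psc metric.
\end{prop}
\begin{proof}
Decompose $H^1(N;\C)$ into generalized eigenspaces for the abelian group $L$. The trivial character does not occur, and by
Poincar\'e duality it does not occur in $H^2(N;\C)$ either. Hence $H^p(L;H^q(N;\C))=0$ for $q=1,2$ and all $p$. By the Serre spectral sequence
the total Betti number of $M$ is at most $2^{k+1}$. For any adapted metric, the $2^{k+1}$ closed forms $dt_I$ and $dt_I\wedge\nu$,
with $I\subset\{1,\dots,k\}$, are permuted up to sign by the Hodge star. So they are a basis of the harmonic forms. They span an
algebra, and therefore every adapted metric is formal.

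By Theorem~\ref{t:BK}, the bundle $M\to T^k$ has a continuous family of psc metrics on its fibers. As psc is an open condition,
it has a smooth family $g'$. Multiplying by a function on $T^k$, we give all fibers the volume $\int_N\nu$. We now apply Moser's
argument~\cite{Mo} fiberwise. Let $\mu$ be the fiberwise volume form of $g'$. Hodge theory on the fibers provides a smooth family of
two-forms $\xi$ with $d\xi=\mu-\nu$. The vertical vector fields $Y_s$ defined by $i_{Y_s}((1-s)\nu+s\mu)=-\xi$ integrate to a
fiber-preserving diffeomorphism $\Phi$ with $\Phi^*\mu=\nu$ on each fiber.

Thus $\Phi^*g'$ is a family $g_t$ of psc metrics with volume form $\nu$. The metric $g_t+R^2\sum dt_i^2$ is adapted after
rescaling $L$, and is therefore formal. By~\eqref{eq:scal} its scalar curvature is $\scal(g_t)+O(R^{-2})$, which is positive for large $R$.
\end{proof}

\begin{lem}\label{l:fiber}
If a suspension $M=(N\times\R^k)/L$ with $d=\dim N\in\{2,3\}$ admits a psc metric, then so does $N$.
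\end{lem}
\begin{proof}
We may assume $k>0$. Suppose $N$ has no psc metric, so that it is enlargeable. Fix an adapted metric on $M$, and a smooth degree one map
$w\colon S^d\times S^k\to S^{d+k}$ that is constant on $S^d\vee S^k$. Given $\epsilon>0$, choose an $\epsilon$-Lipschitz map
$f_2\colon\R^k\to S^k$ of degree one that sends the complement of a compact ball $B$ to the base point. Choose a metric $\gamma$ on $N$ with
$\gamma\leq g_t$ for all $t\in B$. There is a covering $N'$ of $(N,\gamma)$ with an $\epsilon$-Lipschitz map $f_1\colon N'\to S^d$ of
non-zero degree that sends the complement of a compact set to the base point.

Now $N'\times\R^k$ is a spin covering of $M$. The map $w\circ(f_1\times f_2)$ is constant outside a compact subset of $N'\times B$,
has non-zero degree, and is $C\epsilon$-Lipschitz with $C$ depending only on $w$. So $M$ is enlargeable, a contradiction.
\end{proof}

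\begin{lem}\label{l:S2}
A suspension with fiber $S^2$ is diffeomorphic to one of the manifolds in case (b) of Theorem~\ref{t:large}.
\end{lem}
\begin{proof}
By Smale's theorem~\cite{Sm}, the suspension is the unit sphere bundle of an oriented vector bundle $E\to T^k$ of rank three. It is trivial if
$k\leq 1$. Over $T^2$ there are two such bundles, so it suffices to show that $E$ is pulled back under a projection
$T^k\cong T^2\times T^{k-2}\to T^2$.

Franks, Handel and Parwani~\cite[Theorem~1.1]{FHP} proved that every abelian group of orientation-preserving $C^1$ diffeomorphisms of $S^2$ has an
orbit with at most two points. If $L$ has a fixed point, then $E=\R\oplus E'$, where $E'$ is the flat oriented plane bundle defined by the
derivative at this point. Its Euler class vanishes on every two-torus~\cite{Mi}, and so $E$ is trivial.

Otherwise there is an orbit $\{p,q\}$. The differences $\pm(p-q)$ in the fibers of $E$ span a line bundle $\ell$ with $w=w_1(\ell)\neq 0$.
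Then $E=\ell\oplus E'$, and the plane bundle $E'$ is determined by $w$ and its twisted Euler class in $H^2(T^k;\Z_w)$.
Choose a splitting $T^k=S^1\times T^{k-1}$ such that $w$ comes from the first factor. By the K\"unneth formula,
$$
H^2(T^k;\Z_w)=H^1(S^1;\Z_w)\otimes H^1(T^{k-1};\Z)=\Z_2\otimes H^1(T^{k-1};\Z) \ .
$$
After a change of coordinates on $T^{k-1}$, the Euler class involves only the first of them. So $\ell$ and $E'$ are pulled back from $T^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Clearly (2) implies (1). Assume (1). If $M$ has no psc metric, then it has a Ricci-flat one. Its harmonic one-forms are parallel, so
it is locally the product of $\R^{n-3}$ and a Ricci-flat three-manifold. Thus $M$ is flat. If $M$ has a psc metric, then $b_1(M)$ is $n-2$ or
$n-3$, and Lemmas~\ref{l:susp}, \ref{l:fiber} and~\ref{l:S2} put us in case (b) or (c).

It remains to find the metrics. Flat metrics are formal, and Proposition~\ref{p:exist} deals with (c). The non-trivial $S^2$-bundle over $T^2$
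is the suspension of the half-turns about two perpendicular axes, since their lifts to $SU(2)$ anticommute. So both manifolds in (b) have
metrics locally isometric to $S^2\times\R^{n-2}$. The harmonic forms of these metrics are spanned by the $dt_I$ and $dt_I\wedge\nu$, so
the metrics are formal.
\end{proof}

\section{Four-manifolds}\label{s:four}

\begin{proof}[Proof of Theorem~\ref{t:four}]
By~\cite[Theorem~2]{K2}, a four-manifold satisfying (1) is on the list. We check that each manifold on the list satisfies (2).
In case (i) every metric is formal. The symmetric metrics on $\C P^2$ and $S^2\times S^2$ are formal and psc. The bundles over $T^2$ and the
flat manifolds were treated above. In case (iii), Moser's theorem~\cite{Mo} lets us isotope the monodromy to a volume-preserving
diffeomorphism. Since $b_1=1$, it fixes no non-zero vector in the first cohomology of the fiber, and Proposition~\ref{p:exist} applies.
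\end{proof}

\section{Higher dimensions: positive scalar curvature}\label{s:psc}

In this section we prove Theorem~\ref{t:counter} for $b=n-4$ and for $b\leq n-11$.

\subsection{Bundles of quintic surfaces}

Let $F\subset\C P^3$ be the Fermat quintic $z_0^5+z_1^5+z_2^5+z_3^5=0$, with the K\"ahler form $\omega$ induced by the Fubini--Study metric.
It is simply connected with $b_2^+=9$ and $b_2^-=44$. Thus it is not spin, and $2e+3\sign=110\mp105$ is positive for both orientations.

Let $V\subset SO(3)$ be the Klein four-group of diagonal matrices, with non-trivial characters $\psi_1,\psi_2,\psi_3$.
The group $A\cong\Z_5^3$ acts on $F$ by multiplying the coordinates by fifth roots of unity, and $V$ acts by permuting them simply
transitively. This gives an action of $A\rtimes V$ by holomorphic isometries. As a $V$-module, $A$ is the reduction modulo $5$ of
$\psi_1\oplus\psi_2\oplus\psi_3$. Let $a\in A$ multiply $z_0$ by $e^{2\pi i/5}$. Since $F/\langle a\rangle=\C P^2$, the $a$-invariant
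cohomology of $F$ is spanned by $1,\omega,\omega^2$.

Let $\R^m/\Gamma$ be a closed oriented flat manifold with $m\geq 1$, translation lattice $L$ and holonomy group $H=\Gamma/L$.
Given $\rho\colon\Gamma\to A\rtimes V$ with $a\in\rho(L)$, we set $M_\Gamma=(F\times\R^m)/\Gamma$.

\begin{prop}\label{p:quintic}
The manifold $M_\Gamma$ is geometrically formal and admits a psc metric. If $\Gamma=L$, it has no formal metric with $\scal\geq 0$.
\end{prop}
\begin{proof}
We find the harmonic forms of the local product metric by taking invariants on a finite covering $F\times T^m$. They form the algebra
\begin{equation}\label{eq:ring}
H^*(M_\Gamma;\R)=\R[\omega]/(\omega^3)\otimes(\Lambda^*\R^m)^H \ ,
\end{equation}
so this metric is formal. The universal covering is not spin, and $B\Gamma$ has dimension $m$. So Theorem~\ref{t:SJ} gives a psc metric.

Suppose $g$ is a formal metric on $M_L$ with $\scal\geq 0$. We apply Lemma~\ref{l:susp}, with $k=m$. The surjection from $\pi_1(M_L)\cong\Z^m$ to
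the period lattice is an isomorphism. Hence $N\times\R^m$ is the universal covering, and $N$ is homotopy equivalent to $F$.
Let $\omega'$ be the $g$-harmonic representative of $[\omega]$. Then $\omega'^2\wedge\theta_1\wedge\dots\wedge\theta_m$ is a non-zero harmonic
form of top degree, so $\omega'$ is symplectic on $N$. By~\eqref{eq:scal}, $N$ has a metric with $\scal\geq 0$. This contradicts
Theorem~\ref{t:SW}.
\end{proof}

Taking $\Gamma=\Z^{n-4}$ proves Theorem~\ref{t:counter} for $b=n-4$. For $n=5$ the example is just the mapping torus of $a$.

\subsection{Lifting formal metrics}

Formality does not in general pass to finite coverings. To lower $b_1$, we show that it does so in the presence of enough harmonic two-forms.
For other uses of the pointwise algebra of harmonic two-forms see Grosjean--Nagy~\cite{GN}.

\begin{lem}\label{l:double}
Let $g$ be a formal metric on $M$. Let $P$ be a three-dimensional space of harmonic two-forms whose value at each $x$ is $\Lambda^2U_x$ for a
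three-dimensional subspace $U_x\subset T_x^*M$. Let $\hat M\to M$ be the possibly trivial double covering that orients $U$. Then:
\begin{enumerate}
\item there are harmonic one-forms $\theta_1,\theta_2,\theta_3$ on $\hat M$, odd under the deck transformation, whose products span $P$, and
\item $\hat M$ carries an algebra of harmonic forms of dimension $2\dim H^*(M;\R)$.
\end{enumerate}
\end{lem}
\begin{proof}
Applying the Hodge star of $U$ to an orthonormal basis of $P$ gives odd, pointwise orthonormal one-forms $\theta_i$ on $\hat M$, such that the
$\theta_i\wedge\theta_j$ are harmonic and span $P$. Let $X_i$ be the dual vector fields, $f_i=\operatorname{div}X_i$, and let $\iota_i$ be
contraction with $X_i$. Throughout, $\{i,j,l\}=\{1,2,3\}$.

That $\theta_i\wedge\theta_j$ is coclosed means $[X_i,X_j]=f_jX_i-f_iX_j$. Using this we find
$0=d(\theta_i\wedge\theta_j)(X_i,X_j,X_l)=2f_l$. So the $\theta_i$ are coclosed and the $X_i$ commute. In particular, each $d\theta_i$
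vanishes on pairs of these vector fields. Contracting $d\theta_i\wedge\theta_j=\theta_i\wedge d\theta_j$ with $X_j$ gives
$$
d\theta_i=\theta_j\wedge\iota_jd\theta_i-\theta_i\wedge\iota_jd\theta_j \ .
$$
Contracting with $X_l$ and with $X_i$ gives $\iota_ld\theta_i=0$ and $\iota_id\theta_i=-\iota_jd\theta_j$. As there are three indices, all these
contractions vanish. So $d\theta_i=0$, which proves (1).

Let $\HH$ be the pullback of the algebra of harmonic forms of $M$, and let $\varepsilon_i$ be multiplication by $\theta_i$. The operators
$\varepsilon_i\varepsilon_j$ preserve $\HH$. So do the $\iota_i\iota_j$, because $*\HH=\HH$. From
$$
[\varepsilon_i\varepsilon_j,\iota_j\iota_l]=\varepsilon_i\iota_l \ , \qquad
[\varepsilon_i\varepsilon_j,\iota_j\iota_i]=\varepsilon_i\iota_i+\varepsilon_j\iota_j-1
$$
we see that the product of any two of the six operators $\varepsilon_i,\iota_i$ preserves $\HH$. Let $\HH'$ be the sum of the six images of $\HH$.
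It consists of forms that are odd under the deck transformation, and the involution $\varepsilon_1+\iota_1$ interchanges $\HH$ and $\HH'$.
So $\mathcal A=\HH\oplus\HH'$ has the required dimension. It is invariant under $*$ and under the six operators. Therefore it is spanned by
forms $\theta_I\wedge\alpha$, where $\alpha\in\HH\cup\HH'$ is annihilated by all the $\iota_i$.

Such an $\alpha$ is closed. This is clear for $\alpha\in\HH$. If $\alpha\in\HH'$, then each $\theta_i\wedge\alpha\in\HH$ is closed, so $d\alpha$ is
divisible by $\theta_1\wedge\theta_2\wedge\theta_3$. But $\iota_1\iota_2d\alpha=\iota_1\mathcal L_{X_2}\alpha=\mathcal L_{X_2}\iota_1\alpha=0$,
so $d\alpha=0$. Thus $\mathcal A$ consists of closed forms, and by $*$-invariance of harmonic ones.

Finally, let $\alpha,\alpha'$ be two such forms. After multiplying them by $\theta_1$ and $\theta_2$ respectively where necessary, both lie in $\HH$, and so does
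their product. Removing the extra factors by contraction gives $\alpha\wedge\alpha'\in\mathcal A$. So $\mathcal A$ is an algebra.
\end{proof}

Now let $b\leq n-11$, and put $m=n-4$ and $m_3=n-b-8\geq 3$. Let $(m_1,m_2)$ be $(1,3)$ if $m_3$ is odd, and $(2,2)$ if it is even.
The Hantzsche--Wendt group $\Gamma_3\subset\frac12\Z^3\rtimes V$ is the torsion-free crystallographic group with lattice $\Z^3$ and
holonomy $V$. Let $\Gamma=\Z^{m-3}\rtimes\Gamma_3$, where $\Gamma_3$ acts diagonally through characters of $V$, chosen so that the holonomy
representation of $\Gamma$ is
$$
\R^m=\R^b\oplus m_1\psi_1\oplus m_2\psi_2\oplus m_3\psi_3 \ .
$$
The flat manifold $\R^m/\Gamma$ is orientable because the $m_i$ have the same parity. Projection to $\Gamma_3$ followed by reduction modulo $5$
defines $\rho\colon\Gamma\to A\rtimes V$ with $\rho(L)=A$. The $n$-manifold $M_\Gamma$ has $b_1=b$. By Proposition~\ref{p:quintic},
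the next result proves Theorem~\ref{t:counter} for $b\leq n-11$.

\begin{prop}
Every formal metric on $M_\Gamma$ lifts to a formal metric on $M_L$.
\end{prop}
\begin{proof}
Let $L\subsetneq\Gamma'\subset\Gamma$. It suffices to show that a formal metric on $M_{\Gamma'}$ remains formal on some
$M_{\Gamma''}$, where $\Gamma''\supset L$ has index two in $\Gamma'$.

Consider a three-dimensional space $P$ of harmonic two-forms with $P\wedge P=0$. Its elements are decomposable. Lines in a projective space that
meet pairwise are coplanar or concurrent, so at each point $P$ is either of the form $\Lambda^2U$, or divisible by a one-form $u$. These
conditions are closed and mutually exclusive, so the same one holds at all points. We use~\eqref{eq:ring} to find a $P$ of the first kind.

Suppose first that a non-trivial character of $\Gamma'/L$ occurs at least four times in $\R^m$, say on $e_1,\dots,e_4$.
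Let $P_1=\Lambda^2\langle e_1,e_2,e_3\rangle$ and $P_2=e_4\wedge\langle e_1,e_2,e_3\rangle$, viewed as subspaces of $H^2(M_{\Gamma'};\R)$.
Both have square zero, and they pair perfectly into a line in $H^4$. Assume that at some point they are divisible by $u_1$ and $u_2$
respectively. Multiplication by a non-zero element $u_2\wedge v\in P_2$ has rank one on $P_1$. So $u_1,u_2,v$ are independent, and the
two-dimensional kernel is all of $u_1\wedge\langle u_2,v\rangle$. Then $u_1\wedge u_2$ is a non-zero element of $P_1$ annihilating $P_2$, which is impossible.

The only other case is $\Gamma'=\Gamma$ and $(m_1,m_2,m_3)=(1,3,3)$. Let $P_1=\Lambda^2(3\psi_2)$ and $P_2=\Lambda^2(3\psi_3)$, and let $\Theta$ be
the product of $\omega^2$ with a basis of $H^1$. Then $p_1p_2\Theta\neq 0$ for all non-zero $p_i\in P_i$. Since $\omega^3=0$, the harmonic form
$\Theta$ is at each point a product of $n-7$ one-forms. Assume that $P_i=u_i\wedge S_i$ at some point, with $\dim S_i=3$ for $i=1,2$.
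The quotient of the cotangent space by $u_1$, $u_2$ and the factors of $\Theta$ has dimension five. So there are non-zero $v_i\in S_i$ whose
images in it are linearly dependent. This gives $u_1\wedge v_1\wedge u_2\wedge v_2\wedge\Theta=0$, a contradiction.

In both cases Lemma~\ref{l:double} applies to $P_1$ or $P_2$. Let $\epsilon\colon\Gamma'\to\{\pm1\}$ classify the double covering.
It is non-trivial, because neither $P_i$ is spanned by products of classes of degree one. The periods of $\theta_1$ define a non-zero homomorphism
$\ker\epsilon\to\R$, on which $\Gamma'$ acts by conjugation through $\epsilon$. This homomorphism is non-zero on the finite index subgroup
$L\cap\ker\epsilon$, which is centralized by $L$. Hence $\Gamma''=\ker\epsilon$ contains $L$.

For $H\subset V$ we have $\dim(\Lambda^*\R^m)^H=|H|^{-1}\sum_{h\in H}\det(1+h)=2^m/|H|$. So the total Betti number of $M_{\Gamma''}$ is twice that of
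$M_{\Gamma'}$, and the algebra in Lemma~\ref{l:double} contains all harmonic forms.
\end{proof}

\section{Higher dimensions: Ricci-flat manifolds}\label{s:Ric}

The remaining examples are quotients of $K3\times T^{n-4}$. For each of their Ricci-flat metrics a certain harmonic three-form has zeros. We
remove these zeros by letting the metric on a two-torus factor vary over the $K3$ surface.

\subsection{A group action on a $K3$ surface}

Let $Q\subset\C P^3$ be the quadric $x_0^2=x_1^2+x_2^2+x_3^2$. Let $X$ be its double covering defined, with $y$ of weight two, by
$$
y^2=q(x)=x_1^4+x_2^4+x_3^4+3x_1^2x_2^2 \ .
$$
The plane quartic $q=0$ is smooth, and meets the conic $x_1^2+x_2^2+x_3^2=0$ in eight distinct points. So the branch curve in $Q$ is smooth of
bidegree $(4,4)$, and $X$ is a $K3$ surface.

Let $\sigma$ be the covering involution and $c$ the complex conjugation. Let $D\subset O(3)$ be the dihedral group of order eight generated by
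$$
r_1(x_1,x_2,x_3)=(x_1,-x_2,x_3) \ , \qquad r_2(x_1,x_2,x_3)=(x_2,x_1,-x_3) \ ,
$$
acting trivially on $x_0$ and $y$. Put $s=r_1r_2$, which has order four. The group $G=\langle\sigma,c\rangle\times D$ acts effectively on $X$, preserving the
orientation. Let $\chi_i$ be the character of $G$ which is $-1$ on $r_i$ and $1$ on the other three generators, and put $U=\chi_1\oplus\chi_2$.
On $D$ we have $\chi_1=\det$.

The $\sigma$-invariant cohomology of $X$ is that of $Q$. The two rulings of $Q$ are interchanged antiholomorphically by $c$, and holomorphically by the
elements of $D$ with determinant $-1$. Hence
\begin{equation}\label{eq:inv}
H^2(X;\R)^{\langle\sigma,c\rangle}=\R[\beta] \ ,
\end{equation}
where $[\beta]$, the difference of the rulings, has negative square and transforms by $\chi_1$. For a $G$-invariant metric the Hodge star
preserves this line, so the harmonic representative $\beta$ is anti-self-dual.

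The Ricci-flat K\"ahler metric in the hyperplane class~\cite{Ya} is $G$-invariant by uniqueness. Its bundle $\Lambda^+$ is trivialized by the K\"ahler form
and the real and imaginary parts of
$$
(x_1\,dx_2\wedge dx_3+x_2\,dx_3\wedge dx_1+x_3\,dx_1\wedge dx_2)/(x_0y) \ .
$$
So $G$ acts on $\Lambda^+$ through a surjection $\kappa\colon G\to V$, with kernel $G_0=\langle\sigma r_1,r_2\rangle\cong D$.

Let $K$ be the stabilizer of a point $p\in X$. The $K$-modules $\Lambda_p^\pm$ do not depend on the invariant metric, up to isomorphism.
The group $K_0=K\cap G_0$ embeds in $SU(2)$. It therefore has at most one involution, and is cyclic of order $1$, $2$ or $4$. Only finitely many
points have $K_0\neq 1$.

\begin{lem}\label{l:stab}
\begin{enumerate}
\item If $K_0=1\neq K$, then $\chi_1$ occurs in $\Lambda_p^-$, and $\dim(\Lambda_p^+\otimes U)^K\geq\dim X^K>0$.
\item If $|K_0|=2$, then $(\Lambda_p^+\otimes U)^K\neq 0$.
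\item If $|K_0|=4$, then $\chi_1$ occurs in $\Lambda_p^-$.
\end{enumerate}
\end{lem}
\begin{proof}
First we show that $c\sigma d$ has no fixed point for $d\in D\cap SO(3)=\{1,s^2,r_2,r_2s^2\}$. A fixed point would have coordinates with
$x=d\bar x\neq 0$ and $y$ imaginary, so that $q(x)\leq 0$. If $d$ is $1$ or $s^2$, then $x_3$ is real, and $x_1,x_2$ are both real or both imaginary,
so $q(x)>0$. Otherwise $x_3$ is imaginary and $x_2=\pm\bar x_1$, so $q(x)=2\operatorname{Re}x_1^4+3|x_1|^4+|x_3|^4>0$.
Every subgroup of $\ker\chi_1$ mapping onto $V$ contains one of these four elements $c\sigma d$. Hence
\begin{equation}\label{eq:star}
\kappa(K)=V\quad\Longrightarrow\quad\chi_1|_K\neq 1 \ .
\end{equation}

(1) Here $K$ embeds in $V$, and each non-trivial element acts on $T_pX$ with eigenvalues $1,1,-1,-1$. If $|K|=2$, then $X^K$ is a surface, and both
characters of $K$ occur in each of $\Lambda_p^\pm$. If $|K|=4$, then $X^K$ is a curve, and each of $\Lambda_p^\pm$ is the sum of the three non-trivial
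characters. By~\eqref{eq:star}, $\chi_1$ is one of them.

(2) Every character of $K/K_0=\kappa(K)$ occurs in $\Lambda_p^+$, except for the trivial one when $\kappa(K)=V$. If $\chi_1$ is trivial on $K_0$, then
it occurs by~\eqref{eq:star}. Otherwise $K_0$ is generated by $\sigma r_1$ or $\sigma r_1s^2$. Then $y=0$ and $x_1x_2=0$ at $p$, so the function
$(x_1^2+x_2^2)/x_3^2$ takes the value $\pm i$ there. This function is invariant under $\sigma$ and $D$, and is conjugated by $c$. So $K$ contains
no antiholomorphic element, and $\kappa(K)\neq V$. As $\chi_2$ is trivial on $K_0$, it occurs in $\Lambda_p^+$.

(3) Here $K_0=\langle\sigma s\rangle$. The point $p$ lies over $[0:1:\pm i:0]$, where $y^2=-1$, and $K=\langle\sigma s,c\sigma r_1\rangle$.
The element $\sigma s\in SU(2)$ acts on $\Lambda_p^-\cong\mathfrak{su}(2)$ as a half-turn. Since $c\sigma r_1$ conjugates $\sigma s$ to its inverse, it
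reverses the axis, and so acts on the perpendicular plane as a reflection. This plane therefore contains both characters of $K$ that are $-1$ on
$\sigma s$. One of them is $\chi_1$.
\end{proof}

\subsection{Removing the zeros}

The argument follows the usual pattern of transversality theorems for harmonic forms; compare~\cite{Ho}. Let $\Pi=dd^*\Delta^{-1}$ be the orthogonal
projection onto exact two-forms, and let $Z$ be the zero set of $\beta$.

\begin{lem}\label{l:onto}
Fix a real-analytic invariant metric on $X$ and a finite set $O\subset X$. Let $\tau$ range over the self-dual two-forms, and $u$ over the
functions, with compact support in $X\setminus(Z\cup O)$. Then the following maps are surjective:
$$
\tau\longmapsto(\Pi\tau)^-|_O\in\bigoplus_{p\in O}\Lambda_p^- \ , \qquad
u\longmapsto(\Pi(u\beta))^+|_O\in\bigoplus_{p\in O}\Lambda_p^+ \ .
$$
\end{lem}
\begin{proof}
Let $(\mu_p)$ be orthogonal to the image of one of the maps, and put $\xi=\Pi(\sum\delta_p\mu_p)$. This form is smooth outside $O$.
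On $\R^4$, with the inversion $I(v)=v/|v|^2$, every constant two-form $\mu$ satisfies
$dd^*(|v|^{-2}\mu)=2d(|v|^{-4}i_v\mu)=4I^*\mu$. By the asymptotics of the Green's operator, we therefore have
$$
\xi=\pi^{-2}I^*\mu_p+o(|v|^{-4})
$$
in normal coordinates at $p$. Note that $I$ is conformal and reverses orientation, and that $Z$ is nowhere dense because $\beta$ is analytic.

For the first map, self-adjointness of $\Pi$ gives $\xi^+=0$ outside $O$. As $I^*\mu_p$ is self-dual, $\mu_p=0$.

For the second map we get $\langle\xi,\beta\rangle=0$ outside $O$. Let $\beta_0\neq 0$ be the leading homogeneous term of $\beta$ at $p$. It is a closed
anti-self-dual form on $\R^4$, pointwise orthogonal to $I^*\mu_p$. So $I^*\beta_0$ is closed, self-dual, and pointwise orthogonal to $\mu_p$.
If $\mu_p\neq 0$, then $\mu_p$ is a multiple of the K\"ahler form of an orthogonal complex structure, and
$I^*\beta_0=\operatorname{Re}(f\,dz_1\wedge dz_2)$ with $f$ holomorphic on $\C^2\setminus\{0\}$. But $f$ is non-zero and homogeneous of negative degree,
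which contradicts Hartogs' theorem.
\end{proof}

Let $G$ act on $T^2=\R^2/2\Z^2$, with coordinates $w_1,w_2$, as follows: $\sigma$ and $c$ translate by $(1,0)$ and $(0,1)$, and $D$ acts by
$\operatorname{diag}(\chi_1,\chi_2)$. We identify $U$ with the span of $dw_1$ and $dw_2$, and put $\eta=dw_1\wedge dw_2$. We consider $G$-invariant metrics
$\gamma+h$ on $X\times T^2$, where $\gamma$ is a metric on $X$, and $h$ is a family, parametrized by $X$, of translation-invariant metrics on $T^2$ with
area form $\eta$.

\begin{prop}\label{p:length}
For some such metric, the harmonic representative $\alpha$ of $[\beta\wedge dw_1]$ has length one everywhere.
\end{prop}
\begin{proof}
A $U$-valued two-form $\phi=(\phi_1,\phi_2)$ on $X$ defines a three-form $\phi_1\wedge dw_1+\phi_2\wedge dw_2$. It is harmonic if and only if
\begin{equation}\label{eq:harm}
d\phi=0 \ , \qquad d(h^{-1}*_\gamma\phi)=0 \ ,
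\end{equation}
where $h$ is viewed as a matrix-valued function. By Hodge theory on $X$ with weight $h^{-1}$, there is a unique solution $\phi$ in the class $([\beta],0)$.
It is $G$-invariant, and depends smoothly on $(\gamma,h)$. For $h=1$ it is $(\beta,0)$. The equations~\eqref{eq:harm} are conformally invariant in
$\gamma$. So it suffices to make $\phi$ nowhere zero, for then we can replace $\gamma$ by $|\phi|\gamma$.

\emph{Step 1: the choice of $\gamma$.} Take $h=1$ and an analytic invariant $\gamma$. Choose a finite invariant set $O$ of points of types (1) and (3) in
Lemma~\ref{l:stab}. We require that it contain all points of type (3) and, for each stabilizer $K$ of type (1), a point in every component of $X^K$.

Differentiating~\eqref{eq:harm} along a variation $\dot\gamma$ gives $\dot\beta=-\Pi\tau$ with $\tau=*\dot{*}\beta$. Variations of the conformal structure
correspond to sections of $\operatorname{Hom}(\Lambda^-,\Lambda^+)$, so every self-dual $\tau$ supported away from $Z$ arises in this way.
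By Lemma~\ref{l:onto}, the map $\dot\gamma\mapsto\dot\beta^-|_O\otimes dw_1$ is onto. It is equivariant, so by averaging it is onto on $G$-invariants.
By Lemma~\ref{l:stab} there is therefore an invariant $\dot\gamma$ with $\dot\beta\neq 0$ at all points of $O$. After a small change of $\gamma$ in this
direction, $\beta$ has no zeros in $O$. This is an open condition, so by approximation and averaging we can make $\gamma$ analytic and invariant again.
We now fix $\gamma$.

Let $Z_K$ be the set of points of $Z$ with stabilizer $K$. We claim that $Z_K$ is a countable union of smoothly embedded compact discs $S$ with
\begin{equation}\label{eq:dim}
\dim S<\operatorname{rank}\,(\Lambda^+\otimes U)^K \ .
\end{equation}
An analytic set is a countable union of submanifolds, so we need only compare dimensions. For $K=1$ the rank is six. For type (1), the analytic form $\beta$
does not vanish identically on any component of $X^K$, so $\dim Z_K<\dim X^K$, and Lemma~\ref{l:stab} gives~\eqref{eq:dim}. For type (2),
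$Z_K$ is finite and the rank is positive. For type (3), $Z_K$ is empty.

\emph{Step 2: the choice of $h$.} Let $u=(u_1,u_2)\colon X\to U$ be smooth and equivariant. The formula
$$
h_\epsilon^{-1}=\exp\epsilon\begin{pmatrix}u_1&u_2\\ u_2&-u_1\end{pmatrix}
$$
defines invariant metrics $\gamma+h_\epsilon$. Differentiating~\eqref{eq:harm} at $\epsilon=0$ gives $\dot\phi=-\Pi(\beta\otimes u)$.
On a disc $S\subset Z_K$ as above, $\dot\phi^+$ is a section of $(\Lambda^+\otimes U)^K$. By Lemma~\ref{l:onto} applied to an orbit, and averaging, its value at
any given point can be prescribed. By compactness, finitely many such sections span all the fibers over $S$. Sard's theorem and~\eqref{eq:dim} now show
that $\dot\phi^+$ has no zeros on $S$ for an open dense set of $u$ in the $C^\infty$ topology. By Baire's theorem there is a $u$ for which $\dot\phi^+$ has no
zeros on $Z$.

For this $u$, the length of $\dot\phi^+$ has a positive lower bound on an open neighbourhood of the compact set $Z$. Since $\beta$ is anti-self-dual,
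$\phi_\epsilon^+=\epsilon\dot\phi^++O(\epsilon^2)$ has no zeros there for small $\epsilon>0$. Outside this neighbourhood
$\phi_\epsilon=(\beta,0)+O(\epsilon)$ has no zeros either.
\end{proof}

\subsection{The examples}

Let $D$ act on the unit circle $S^1$ in the real $(x_1,x_2)$-plane, and let $\sigma$ and $c$ act trivially on it. Then $G$ preserves the orientation of
$X\times T^2\times S^1$, and the index two subgroup $G^+=\langle\sigma,c,s\rangle$ acts freely. Put
$$
W=(X\times T^2\times S^1)/G^+ \ .
$$
By~\eqref{eq:inv}, the $G^+$-invariant cohomology of $X\times T^2$ has dimension six. For the metric of Proposition~\ref{p:length}, with $\nu$ the volume
form of $\gamma$, it is represented by the harmonic forms
$$
1 \ , \quad \eta \ , \quad \alpha \ , \quad *\alpha \ , \quad \nu=*\eta \ , \quad \eta\wedge\nu \ .
$$
They span an algebra, since $\eta\wedge\eta$, $\eta\wedge\alpha$ and $\eta\wedge*\alpha$ vanish, and $\alpha\wedge*\alpha=\eta\wedge\nu$. As $G^+$ acts on $S^1$ by
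rotations, the product metric descends to a formal metric on $W$. We have $b_1(W)=1$. The element $r_1$ induces an orientation-preserving isometric
involution $r$ of $W$, which acts by $-1$ on $H^1(W;\R)$. Rotation of $S^1$ by $2\pi/3$ induces a free isometric action of $\Z_3$.

For $l\geq 0$ and $b\geq 1$ we now form the following closed oriented manifolds:
\begin{enumerate}
\item[(A)] $((W\times T^{2l})/\Z_3)\times T^{b-1}$, where $T^{2l}$ is a product of hexagonal tori, each rotated by $\Z_3$. Here $b_1=b$ and $n-b=6+2l$.
\item[(B)] The product of $T^{b-1}$ with the mapping torus of the involution $(r,-1)$ of $W\times T^{2l}$. Here $b_1=b$ and $n-b=7+2l$.
\item[(C)] $(W\times\R^3)/\Gamma_3$, where the Hantzsche--Wendt group acts on $W$ through a surjection onto $\langle r\rangle$. Here $b_1=0$ and $n=10$.
\end{enumerate}
These realize all the pairs $(n,b)$ in Theorem~\ref{t:counter} not covered in Section~\ref{s:psc}. So the following result completes the proof of the theorem.

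\begin{prop}
Each manifold $M$ in (A), (B) and (C) is geometrically formal and admits a Ricci-flat metric, but has no formal metric with $\scal\geq 0$.
\end{prop}
\begin{proof}
As a finite isometric quotient of the product of $W$ with a torus, $M$ is geometrically formal. The group $\pi=\pi_1(M)$ acts diagonally on
$\tilde M=X\times\R^{n-4}$. On $X$ it acts through a subgroup of $G$ containing $\sigma$ and $c$. On $\R^{n-4}$ it acts by Euclidean motions, with $dw_1$
transforming by $\chi_1$. Thus the product of the invariant Ricci-flat metric and the Euclidean metric descends to $M$.

Suppose $g$ is a formal metric on $M$ with $\scal\geq 0$. The finite covering $X\times T^{n-4}$ has no psc metric, because $X$ is spin with
$\hat A(X)\neq 0$; see~\cite{GL1}. So $g$ is Ricci-flat by Subsection~\ref{ss:nn}. By the Cheeger--Gromoll theorem~\cite{CG}, $(\tilde M,g)$ is the Riemannian
product of a closed Ricci-flat manifold $X'$ and a Euclidean space. The group $\pi$ acts diagonally, and a normal subgroup $L$ of finite index acts on the
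Euclidean factor as a lattice of translations. The linear action of $\pi$ on this factor is the conjugation action on $L\otimes\R$, and so is
independent of the metric. Hence $\dim X'=4$, and the Euclidean factor has a parallel one-form $\theta\neq 0$ that transforms by $\chi_1$.

The rings $H^*(X')$, $H^*(\tilde M)$ and $H^*(X)$ are $\pi$-equivariantly isomorphic, and we orient $X'$ accordingly. By~\eqref{eq:inv}, the harmonic
two-forms on $X'$ that transform by $\chi_1$ are the multiples of a single form $\beta'$, which is anti-self-dual. The form $\beta'\wedge\theta$ descends
to a harmonic form on $M$, so it has constant length. Thus $\beta'$ has no zeros, and is a symplectic form inducing the opposite orientation of $X'$.
For that orientation $b_2^+=19$ and $2e+3\sign=96$. As $X'$ is Ricci-flat, this contradicts Theorem~\ref{t:SW}.
\end{proof}

\end{document}
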